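\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\title[Weighted endpoint inequalities for rough singular integrals]
{A Short Proof of the Weighted Endpoint Inequalities for Rough Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rough kernel, maximal truncation, $A_1$ weight, weak type $(1,1)$, variation, jumps}
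\subjclass[2020]{42B20, 42B25}

\begin{document}

\begin{abstract}
Let $T_\Omega^*$ be the maximal truncation of a homogeneous singular integral whose angular part is bounded and has mean zero. We give a short proof of the estimate
$$\|T_\Omega^*\|_{L^1(w)\to L^{1,\infty}(w)}\lesssim [w]_{A_1}[w]_{A_\infty}\log([w]_{A_\infty}+1)$$
of Chen, Liu and Wang. No endpoint estimate for rough kernels is assumed. Seeger's microlocal estimates, on which the earlier proofs rest, are replaced by a one-page duality argument that uses Plancherel's theorem, the Hardy--Littlewood maximal theorem and one integration by parts. The proof also gives the weighted weak type $(1,1)$ variation and jump inequalities for the full family of sharp truncations, which answers a question of the same authors for bounded kernels.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $d\ge2$, and let $\Omega$ be homogeneous of degree zero on $\R^d$, with
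\begin{equation}\label{cancel}
\int_{\Sph}\Omega(\theta)\,d\sigma(\theta)=0 .
\end{equation}
The truncated and maximal rough singular integrals are
$$T_{\varepsilon,\Omega}f(x)=\int_{|z|>\varepsilon}\frac{\Omega(z)}{|z|^d}f(x-z)\,dz,\qquad
T_\Omega^*f=\sup_{\varepsilon>0}|T_{\varepsilon,\Omega}f| .$$
Their $L^p$ theory for $1<p<\infty$ goes back to Calder\'on and Zygmund \cite{CZ}. After work in the plane by Christ and Rubio de Francia \cite{CR} and Hofmann \cite{Ho}, Seeger \cite{See} proved in all dimensions that the principal value operator $T_\Omega$ is of weak type $(1,1)$ when $\Omega\in L\log L(\Sph)$. For $T_\Omega^*$, estimates near $L^1$ were found by Honz\'{\i}k \cite{Hon} and by Bhojak and Mohanty \cite{BM}. The weak type $(1,1)$ is due to Lai \cite{Lai}, and Bhojak and Shrivastava \cite{BS} gave a simpler proof.

For $p>1$ the weighted theory has been available for some time. We shall use the following inequality of Di Plinio, Hyt\"onen and Li, from a paper that predates the unweighted weak type $(1,1)$ of $T_\Omega^*$. Here $M_rv=M(v^r)^{1/r}$, where $M$ is the Hardy--Littlewood maximal operator over cubes.

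\begin{thmA}[\cite{DHL}; Theorem 2(2) and the remark after it in the arXiv version]
Let $\Omega\in L^\infty(\Sph)$ satisfy \eqref{cancel}. For $1<r<p<\infty$, every weight $v\geq0$ and every bounded $g$ of compact support,
$$\|T_\Omega^*g\|_{L^p(v)}\lesssim\|\Omega\|_\infty\,p^2(p')^{1/p}(r')^{1+1/p'}\|g\|_{L^p(M_rv)} .$$
\end{thmA}

The purpose of this paper is to give a short proof of the following theorem of Chen, Liu and Wang. It extends to $T_\Omega^*$ the bound of Li, P\'erez, Rivera-R\'{\i}os and Roncal \cite{LPRR} for $T_\Omega$.

\begin{theorem}[{\cite[Theorem 1.1]{CLW}}]\label{thm1}
Let $\Omega\in L^\infty(\Sph)$ satisfy \eqref{cancel}. For all $w\in A_1$ and $f\in L^1(w)$,
$$\|T_\Omega^*f\|_{L^{1,\infty}(w)}\lesssim\|\Omega\|_\infty[w]_{A_1}[w]_{A_\infty}\log([w]_{A_\infty}+1)\,\|f\|_{L^1(w)} .$$
\end{theorem}

In \cite{CLW}, as here, Theorem A disposes of the good function in the Calder\'on--Zygmund decomposition, and the difficulty lies in the bad function. There it is treated by interpolating Seeger's microlocal estimates with an $L^3$ estimate of Lai, then running a recursive selection of cubes in shifted dyadic grids, and finally interpolating with change of measure. The sparse bound of Wu \cite{Wu} gives another route to the weighted endpoint. It too is built on the constructions of Seeger and Lai.

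Our argument also controls variation and jumps. For a family $a=\{a_\varepsilon\}_{\varepsilon>0}$ of complex numbers, let
$$V_q(a)=\sup_{\varepsilon_0<\dots<\varepsilon_n}\Big(\sum_{i=1}^n|a_{\varepsilon_i}-a_{\varepsilon_{i-1}}|^q\Big)^{1/q}.$$
Let $N_\lambda(a)$ be the supremum of the $n$ for which there are $\varepsilon_1<\varepsilon_1'\le\dots\le\varepsilon_n<\varepsilon_n'$ with $|a_{\varepsilon_i'}-a_{\varepsilon_i}|>\lambda$ for all $i$. Write $\cT_\Omega f=\{T_{\varepsilon,\Omega}f\}_{\varepsilon>0}$. The family $\cT_\Omega^\phi f=\{T^\phi_{\varepsilon,\Omega}f\}_{\varepsilon>0}$ is defined with the cutoff $\phi(|z|/\varepsilon)$ in place of $\one_{\{|z|>\varepsilon\}}$, where $\phi$ is smooth, $\phi=0$ on $[0,1/2]$ and $\phi=1$ on $[1,\infty)$. The following is a special case of the weighted $L^p$ estimates of Chen, Ding, Hong and Liu.

\begin{thmB}[\cite{CDHL}]
Let $\Omega\in L^\infty(\Sph)$ satisfy \eqref{cancel}, and let $w\in A_1$ and $q>2$. Then
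$$\sup_{\lambda>0}\Big\|\lambda\sqrt{N_\lambda(\cT_\Omega g)}\Big\|_{L^2(w)}+\|V_q(\cT_\Omega g)\|_{L^2(w)}\lesssim_{\Omega,w,q}\|g\|_{L^2(w)} .$$
\end{thmB}

At $p=1$, the unweighted inequalities were proved in \cite{BS}, and the weighted variation inequality for H\"older continuous $\Omega$ in \cite{MTX}. For bounded $\Omega$, the weighted inequalities were obtained in \cite{CLW} for dyadic truncations and for smooth truncations. The case of the full family $\cT_\Omega$ was posed there as a question and left open.

\begin{theorem}\label{thm2}
Let $\Omega\in L^\infty(\Sph)$ satisfy \eqref{cancel}, and let $w\in A_1$ and $q>2$. Then
$$\sup_{\lambda>0}\Big\|\lambda\sqrt{N_\lambda(\cT_\Omega f)}\Big\|_{L^{1,\infty}(w)}+\|V_q(\cT_\Omega f)\|_{L^{1,\infty}(w)}\lesssim_{\Omega,w,q}\|f\|_{L^1(w)} .$$
The same holds for $\cT_\Omega^\phi$, with a constant depending also on $\phi$.
\end{theorem}

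\begin{remark}
The jump function $\mathcal N_\lambda$ of \cite{CLW} is at most $N_{\lambda/2}$. Hence Theorem \ref{thm2} contains Theorems 1.2 and 1.3 of that paper.
\end{remark}

The simplifications, and the ideas that we borrow, are as follows.

$\bullet$ The main point is Lemma \ref{L2}. An estimate of this form appears in \cite{Lai,BS,CLW}, and the sectors, the frequency bands and the count of their overlap are Seeger's \cite{See}. What is new is the proof. We cut the \emph{test function} in frequency, and away from the band we write its gradient as a derivative along the ray of integration. Everything then takes place in $L^2$. There are no $TT^*$ kernel bounds, Littlewood--Paley pieces, $L^1$ or $L^3$ multiplier estimates, or interpolation.

$\bullet$ The Rademacher--Menshov argument enters as in Krause and Lacey \cite{KL} and Lai \cite{Lai}, and we follow \cite{BS} in discarding a single set of high overlap. We order the cubes by counting the balls that contain a given ball, so shifted grids and generations of maximal cubes are not needed. The count of cubes in a thin shell is as in \cite{CJRW,BS}.

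$\bullet$ The weight is inserted by splitting the cubes on each level set of $w$. This is a direct form of the change of measure argument of Vargas \cite{Var} (see also \cite{FS,LPRR}), and is close to the amplitude splitting in \cite{Wu}.

$\bullet$ The variation of the bad part is deduced from its supremum by the elementary inequality $V_2(a)^2\le2V_1(a)\sup|a_\varepsilon|$. Long and short jumps need not be separated.

Section \ref{S2} contains the unweighted estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{S3} and \ref{S4}.

\medskip
\noindent{\bf Notation.} Constants implicit in $\lesssim$ and $O(\cdot)$, and constants denoted by $C$ or $C_0$, depend only on $d$ unless subscripts indicate otherwise. We write $p'=p/(p-1)$ and $w(E)=\int_Ew$. For a ball or cube $B$, $3B$ is its concentric triple. From now on $\|\Omega\|_\infty\le1$.

\section{Preliminary}\label{S2}

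\subsection{Muckenhoupt weights}
Recall that
$$[w]_{A_1}=\|Mw/w\|_\infty,\qquad [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\one_Q)\ge1 .$$
Fix $w\in A_1$. By the sharp reverse H\"older inequality \cite{HPR}, there is a dimensional constant $\tau_d\ge1$ such that, for $r=1+(\tau_d[w]_{A_\infty})^{-1}$, the $L^r$ average of $w$ over any cube is at most twice its $L^1$ average. We fix this $r$. Thus
\begin{equation}\label{RH}
M_rw\le2[w]_{A_1}w\quad\text{a.e.},\qquad 2\le r'\lesssim[w]_{A_\infty}.
\end{equation}

\subsection{Calder\'on--Zygmund decomposition}
Since $w(y)\gtrsim_w(1+|y|)^{-d}$, convergence in $L^1(w)$ implies convergence of every truncation at every point. The supremum, $V_q$ and $N_\lambda$ are lower semicontinuous under such convergence. By Fatou's lemma we may therefore assume that $f$ is a finite linear combination of indicators of dyadic cubes. By homogeneity it suffices to estimate level sets at one fixed height, uniformly in $\lambda$ in the case of jumps.

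Let $\cQ$ be the family of maximal dyadic cubes on which the average of $|f|$ exceeds $1$. It is finite. Put $b_Q=(f-|Q|^{-1}\int_Qf)\one_Q$, $b=\sum_{Q\in\cQ}b_Q$ and $g=f-b$. Then
$$\|g\|_\infty\lesssim1,\qquad\int b_Q=0,\qquad\|b_Q\|_1\lesssim|Q| .$$
Let $\rho_Q$ be the diameter of $Q$. For an integer $s\ge0$, let $B_{Q,s}$ be the ball concentric with $Q$ of radius $3\cdot2^s\rho_Q$. Set
$$E=\bigcup_{Q\in\cQ}B_{Q,0},\qquad w_Q=\inf_QM_rw,\qquad\Lambda=\int|f|\,M_rw .$$
Since $Q\subset B_{Q,s}$ and $|Q|\le\int_Q|f|$, we have
\begin{equation}\label{wQ}
\int_{B_{Q,s}}w^r\lesssim2^{sd}|Q|w_Q^r,\qquad w(B_{Q,s})\lesssim2^{sd}|Q|w_Q,\qquad\sum_{Q\in\cQ}|Q|w_Q\le\Lambda .
\end{equation}
In particular $w(E)\lesssim\Lambda$.

Throughout, $\psi$ denotes a $C^1$ function supported in $[1/2,2]$. Define
$$K^\psi_{Q,s}(z)=\frac{\Omega(z)}{|z|^d}\,\psi\Big(\frac{|z|}{2^s\rho_Q}\Big).$$
The size and support of this kernel give
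\begin{equation}\label{size}
|K^\psi_{Q,s}|*|b_Q|\lesssim\|\psi\|_\infty2^{-sd}\one_{B_{Q,s}} .
\end{equation}
Fix a smooth $\beta\ge0$ supported in $[1/2,2]$ with $\sum_{l\in\Z}\beta(2^{-l}t)=1$ for $t>0$. For $\cA\subset\cQ$ put
$$S^\cA_{s,\varepsilon}=\sum_{Q\in\cA}\big(K^\beta_{Q,s}\one_{\{|\cdot|>\varepsilon\}}\big)*b_Q,\qquad S^\cA_{s,*}=\sup_{\varepsilon>0}|S^\cA_{s,\varepsilon}| .$$
A point outside $E$ is at distance at least $2\rho_Q$ from each $Q\in\cQ$. Hence
\begin{equation}\label{sum}
T_{\varepsilon,\Omega}b=\sum_{s\ge1}S^\cQ_{s,\varepsilon}\qquad\text{outside }E .
\end{equation}

\subsection{An $L^2$ estimate for the rough kernel}

\begin{lemma}\label{L2}
For all $s\ge1$ and $\cA\subset\cQ$,
$$\Big\|\sum_{Q\in\cA}K^\psi_{Q,s}*b_Q\Big\|_2^2\lesssim2^{-2s/3}\|\psi'\|_\infty^2\sum_{Q\in\cA}|Q| .$$
\end{lemma}

\begin{proof}
Assume $\|\psi'\|_\infty=1$. Put $\kappa=2^{-2s/3}$, $R_Q=2^s\rho_Q$ and $a_Q(t)=\psi(t/R_Q)/t$, so that $|a_Q|\lesssim R_Q^{-1}$ and $|a_Q'|\lesssim R_Q^{-2}$. Take a maximal $\kappa$-separated set $\{e_\nu\}\subset\Sph$. It has $O(\kappa^{1-d})$ elements. Partition the sphere into Borel sets $\Gamma_\nu\subset\{\theta:|\theta-e_\nu|\le\kappa\}$.

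By duality it suffices to test against a function $u$ with $\|u\|_2=1$ and $\widehat u$ compactly supported. In polar coordinates,
\begin{equation}\label{dual}
\int(K^\psi_{Q,s}*b_Q)\,u=\sum_\nu\int b_Q\,L_{Q,\nu}u,
\end{equation}
where
$$L_{Q,\nu}u(y)=\int_{\Gamma_\nu}\Omega(\theta)\int_0^\infty a_Q(t)\,u(y+t\theta)\,dt\,d\sigma(\theta).$$
Let $D_\nu=\{z:|z\cdot e_\nu|\le1,\ \operatorname{dist}(z,\R e_\nu)\le\kappa\}$, and let $\mathcal M_\nu h(x)$ be the supremum over $t>0$ of the averages of $|h|$ on $x+tD_\nu$. By a linear change of variables and the Hardy--Littlewood theorem, $\|\mathcal M_\nu\|_{L^2\to L^2}\lesssim1$. If $x,y\in Q$, $\theta\in\Gamma_\nu$ and $0<t\le2R_Q$, then $y+t\theta\in x+3R_QD_\nu$, because $\rho_Q\le\kappa R_Q$. So for every function $h$ and every $y\in Q$,
\begin{equation}\label{tube}
\frac1{R_Q}\int_{\Gamma_\nu}\int_{R_Q/2}^{2R_Q}|h(y+t\theta)|\,dt\,d\sigma(\theta)\lesssim\kappa^{d-1}\inf_Q\mathcal M_\nu h .
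\end{equation}

For each $\nu$ write $u=u_\nu+v_\nu$, where $\widehat{u_\nu}$ is the restriction of $\widehat u$ to the band $\{\xi:|\xi\cdot e_\nu|\le2\kappa|\xi|\}$. A given $\xi\ne0$ lies in $O(\kappa^{2-d})$ bands, since the corresponding $e_\nu$ are $\kappa$-separated and within $O(\kappa)$ of an equator. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{band}
\kappa^{d-1}\sum_\nu\|u_\nu\|_2\lesssim\kappa^{d-1}\kappa^{(1-d)/2}\kappa^{(2-d)/2}=\kappa^{1/2}.
\end{equation}

We turn to $v_\nu$. For $\theta\in\Gamma_\nu$ define a smooth vector field $h_\theta$ by
$$\widehat{h_\theta}(\xi)=\frac{\xi}{\xi\cdot\theta}\,\widehat{v_\nu}(\xi)=\sum_{n\ge0}\frac{\xi\,\big(\xi\cdot(e_\nu-\theta)\big)^n}{(\xi\cdot e_\nu)^{n+1}}\,\widehat{v_\nu}(\xi).$$
Outside the band, the ratio of this geometric series is at most $1/2$ in modulus. By construction,
\begin{equation}\label{ray}
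(\nabla v_\nu)(y+t\theta)=\frac d{dt}\,h_\theta(y+t\theta).
\end{equation}
The series provides a majorant of $h_\theta$ that does not depend on $\theta\in\Gamma_\nu$. Indeed, let $U_n$ be the tensor-valued function with
$$\widehat{U_n}(\xi)=\Big(\frac{\xi}{\xi\cdot e_\nu}\Big)^{\otimes(n+1)}\widehat{v_\nu}(\xi).$$
With the Euclidean norm on tensors, Plancherel's theorem gives $\|U_n\|_2\le(2\kappa)^{-n-1}$. The $n$th term of $h_\theta$ is the contraction of $U_n$ with $(e_\nu-\theta)^{\otimes n}$. Therefore, at every point,
\begin{equation}\label{major}
|h_\theta|\le H_\nu:=\sum_{n\ge0}\kappa^n|U_n|,\qquad\text{and}\qquad\|H_\nu\|_2\le\kappa^{-1}.
\end{equation}
We use \eqref{ray}, integrate by parts in $t$, and apply \eqref{tube}. For $y\in Q$ this gives
$$|\nabla L_{Q,\nu}v_\nu(y)|\le\int_{\Gamma_\nu}\int_0^\infty|a_Q'(t)|\,H_\nu(y+t\theta)\,dt\,d\sigma(\theta)\lesssim\frac{\kappa^{d-1}}{R_Q}\inf_Q\mathcal M_\nu H_\nu .$$
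Now $b_Q$ has mean zero and $Q$ has diameter $2^{-s}R_Q$. Using the last bound for $v_\nu$, and \eqref{tube} directly for $u_\nu$, we obtain
$$\Big|\int b_Q\,L_{Q,\nu}u\Big|\lesssim\kappa^{d-1}\int_Q\big(\mathcal M_\nu u_\nu+2^{-s}\mathcal M_\nu H_\nu\big).$$
Sum over $\nu$ and over the disjoint cubes $Q\in\cA$. By the Cauchy--Schwarz inequality, \eqref{dual}, \eqref{band} and \eqref{major},
$$\Big|\int\sum_{Q\in\cA}(K^\psi_{Q,s}*b_Q)\,u\Big|\lesssim\big(\kappa^{1/2}+2^{-s}\kappa^{-1}\big)\Big(\sum_{Q\in\cA}|Q|\Big)^{1/2}.$$
Since $\kappa^{1/2}=2^{-s}\kappa^{-1}=2^{-s/3}$, the lemma follows.
\end{proof}

\subsection{A key estimate for maximal truncations}
We first truncate according to the size of the cubes.

\begin{lemma}\label{RM}
For all $s\ge1$, $\cA\subset\cQ$ and $\alpha>0$,
$$\Big|\Big\{\sup_{\rho>0}\Big|\sum_{Q\in\cA,\ \rho_Q\ge\rho}K^\psi_{Q,s}*b_Q\Big|>\alpha\Big\}\Big|
\lesssim\Big(2^{-s}+\frac{s^22^{-2s/3}\|\psi'\|_\infty^2}{\alpha^2}\Big)\sum_{Q\in\cA}|Q| .$$
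\end{lemma}

\begin{proof}
All cubes in this proof belong to $\cA$. Write $B_Q=B_{Q,s}$ and $F_Q=K^\psi_{Q,s}*b_Q$, so that $F_Q$ vanishes outside $B_Q$. Define the depth of $Q$ by
$$n(Q)=\#\{P:3B_P\supset3B_Q\}\ge1 .$$
Suppose that $B_P$ meets $B_Q$ and $\rho_P>\rho_Q$. Then $\rho_P\ge2\rho_Q$, so $3B_Q\subsetneq3B_P$ and $n(P)<n(Q)$. Thus, among the cubes with $x\in B_Q$, larger cubes have strictly smaller depth.

Let $m=(d+1)s$ and $X=\{\sum_P\one_{3B_P}>2^m\}$. Chebyshev's inequality gives $|X|\lesssim2^{-s}\sum|Q|$. Fix $x\notin X$. Every cube with $x\in B_Q$ has $n(Q)\le2^m$. Hence for each $\rho>0$ there is an integer $k\in[0,2^m]$ such that
$$\sum_{\rho_Q\ge\rho}F_Q(x)=\sum_{n(Q)\le k}F_Q(x).$$
Let $\mathcal I$ be the family of intervals $(i2^j,(i+1)2^j]\subset(0,2^m]$ with integers $i,j\ge0$. The interval $(0,k]$ is a disjoint union of at most $m+1$ of them, so
$$\sup_{\rho>0}\Big|\sum_{\rho_Q\ge\rho}F_Q(x)\Big|^2\le(m+1)\sum_{I\in\mathcal I}\Big|\sum_{n(Q)\in I}F_Q(x)\Big|^2 .$$
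Each integer lies in at most $m+1$ members of $\mathcal I$. By Lemma \ref{L2}, the integral of the right side over $\R^d$ is $\lesssim s^22^{-2s/3}\|\psi'\|_\infty^2\sum|Q|$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{key}
Let $\delta=1/15$. There is a constant $C_0$ such that for all $s\ge1$ and $\cA\subset\cQ$,
$$\big|\{S^\cA_{s,*}>C_02^{-\delta s}\}\big|\lesssim2^{-2\delta s}\sum_{Q\in\cA}|Q| .$$
\end{proposition}

\begin{proof}
Let $N=\lceil2^{\delta s}\rceil$ and $\psi_l(t)=\beta(t)\beta(2^{-l}t^N)$. Then $\beta=\sum_{|l|\le N}\psi_l$ and $\|\psi_l'\|_\infty\lesssim N$. The kernel $K^{\psi_l}_{Q,s}$ is supported in the shell
$$t_{Q,l}\le|z|\le4^{1/N}t_{Q,l},\qquad t_{Q,l}=2^{s+(l-1)/N}\rho_Q .$$
Truncation at $\varepsilon$ does not affect the pieces with $t_{Q,l}\ge\varepsilon$. What remains of the other pieces is supported in $\varepsilon<|z|<4^{1/N}\varepsilon$. Their total contribution to $S^\cA_{s,\varepsilon}(x)$ is at most $\varepsilon^{-d}\sum\|b_Q\|_1$, where the sum is over the cubes that meet $\{y:\varepsilon<|x-y|<4^{1/N}\varepsilon\}$ and satisfy $2^{s-1}\rho_Q\le4\varepsilon$. These cubes are disjoint and have diameter $O(\varepsilon/N)$, so their total volume is $O(\varepsilon^d/N)$. Consequently
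$$S^\cA_{s,*}\le\frac CN+\sum_{|l|\le N}\ \sup_{\rho>0}\Big|\sum_{Q\in\cA,\ \rho_Q\ge\rho}K^{\psi_l}_{Q,s}*b_Q\Big| .$$
Apply Lemma \ref{RM} to each $\psi_l$ with $\alpha=N^{-2}$. It follows that $S^\cA_{s,*}\le(C+3)/N$ outside a set of measure $\lesssim s^2N^72^{-2s/3}\sum_{Q\in\cA}|Q|$. Finally, $s^2N^72^{-2s/3}\lesssim s^22^{-3\delta s}\lesssim2^{-2\delta s}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S3}

\noindent\emph{The bad function.} For $n\in\Z$ and $s\ge1$ let
$$W_n=\{2^n<w\le2^{n+1}\},\qquad\cA(s,n)=\{Q\in\cQ:2^n\le2^{\delta s}w_Q\}.$$
On $W_n$ we use Proposition \ref{key} for the cubes in $\cA(s,n)$, and the size bound \eqref{size} for the others. Accordingly, define
$$Z=\bigcup_{s\ge1}\bigcup_{n\in\Z}\Big(W_n\cap\big\{S^{\cA(s,n)}_{s,*}>C_02^{-\delta s}\big\}\Big),\qquad
G=\sum_{s\ge1}\sum_{Q\in\cQ}2^{-sd}\one_{B_{Q,s}\cap\{w>2^{\delta s}w_Q\}} .$$
By Proposition \ref{key} and \eqref{wQ},
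\begin{equation}\label{Z}
w(Z)\lesssim\sum_{s\ge1}2^{-2\delta s}\sum_{Q\in\cQ}|Q|\sum_{n:\,2^n\le2^{\delta s}w_Q}2^n\lesssim\sum_{s\ge1}2^{-\delta s}\Lambda\lesssim\Lambda .
\end{equation}
By \eqref{wQ} again,
\begin{equation}\label{G}
\int Gw\le\sum_{s\ge1}\sum_{Q\in\cQ}2^{-sd}(2^{\delta s}w_Q)^{1-r}\int_{B_{Q,s}}w^r\lesssim\sum_{s\ge1}2^{-\delta s(r-1)}\Lambda\lesssim r'\Lambda .
\end{equation}
If $x\in W_n$ and $Q\notin\cA(s,n)$, then $w(x)>2^{\delta s}w_Q$. So for $x\in W_n\setminus(E\cup Z)$, \eqref{sum} and \eqref{size} give
$$T_\Omega^*b(x)\le\sum_{s\ge1}S^{\cA(s,n)}_{s,*}(x)+CG(x)\lesssim1+G(x).$$
The sets $W_n$ cover almost all of $\R^d$. Hence, for a sufficiently large $C$,
\begin{equation}\label{bad}
w(\{T_\Omega^*b>C\})\le w(E)+w(Z)+w(\{G>1\})\lesssim r'\Lambda .
\end{equation}

\medskip
\noindent\emph{The good function.} This step is the standard one; compare \cite{LOP,LPRR}. Let $v=w\one_{\R^d\setminus E}$. If a cube $P$ meets both $Q\in\cQ$ and $\R^d\setminus E$, then its diameter is at least $2\rho_Q$, and so $3P\supset Q$. Thus $M_rv\lesssim w_Q$ on $Q$. Since $g$ is bounded and equals $f$ outside the cubes,
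$$\int|g|\,M_rv\lesssim\int|f|\,M_rw+\sum_{Q\in\cQ}|Q|w_Q\lesssim\Lambda .$$
Take $p=1+1/\log r'$. Then $r<p<3$, $p'=1+\log r'$ and $(r')^{2p-1}=e^2r'$. By Theorem A and $\|g\|_\infty\lesssim1$,
\begin{equation}\label{good}
w(\{T_\Omega^*g>1\})\lesssim w(E)+p'(r')^{2p-1}\int|g|^pM_rv\lesssim r'(\log r')\,\Lambda .
\end{equation}

Adding \eqref{bad} and \eqref{good} and using \eqref{RH}, we conclude that
$$w(\{T_\Omega^*f>C+1\})\lesssim r'(\log r')\,\Lambda\lesssim[w]_{A_1}[w]_{A_\infty}\log([w]_{A_\infty}+1)\,\|f\|_{L^1(w)} .$$
Theorem \ref{thm1} follows by homogeneity. \qed

\section{Proof of Theorem \ref{thm2}}\label{S4}

We keep the notation of Section \ref{S3}. Put $G_s=\sum_{Q\in\cQ}2^{-sd}\one_{B_{Q,s}}$, so that $\int G_sw\lesssim\Lambda$ by \eqref{wQ}. For every $\cA\subset\cQ$, \eqref{size} gives
$$V_1\big(\{S^\cA_{s,\varepsilon}\}_{\varepsilon>0}\big)\le\sum_{Q\in\cA}|K^\beta_{Q,s}|*|b_Q|\lesssim\sum_{Q\in\cA}2^{-sd}\one_{B_{Q,s}}\le G_s .$$
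Let $x\in W_n\setminus(E\cup Z)$, and split the $s$th term of \eqref{sum} as before. For the sum over $\cA(s,n)$ use $V_2(a)^2\le2V_1(a)\sup|a_\varepsilon|$. For the sum over the other cubes use $V_2\le V_1$. Since $V_2$ is a seminorm,
$$V_2(\cT_\Omega b)(x)\lesssim\sum_{s\ge1}\big(2^{-\delta s}G_s(x)\big)^{1/2}+G(x)\lesssim1+\sum_{s\ge1}2^{-\delta s/2}G_s(x)+G(x).$$
By \eqref{Z}, \eqref{G} and Chebyshev's inequality, for a sufficiently large $C$,
\begin{equation}\label{V2}
w(\{V_2(\cT_\Omega b)>C\})\lesssim r'\Lambda\lesssim_w\|f\|_{L^1(w)} .
\end{equation}
The definitions give
\begin{equation}\label{split}
\begin{aligned}
V_q(\cT_\Omega f)&\le V_q(\cT_\Omega g)+V_2(\cT_\Omega b),\\
\lambda\sqrt{N_\lambda(\cT_\Omega f)}&\le\lambda\sqrt{N_{\lambda/2}(\cT_\Omega g)}+2V_2(\cT_\Omega b).
\end{aligned}
\end{equation}
Moreover $\|g\|_{L^2(w)}^2\lesssim\|f\|_{L^1(w)}+w(E)\lesssim_w\|f\|_{L^1(w)}$. So Theorem B and Chebyshev's inequality control the terms containing $g$, and \eqref{V2} controls those containing $b$. This proves the theorem for $\cT_\Omega$.

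For smooth truncations, \eqref{split} still holds, and
$$T^\phi_{\varepsilon,\Omega}=\int_{1/2}^1\phi'(t)\,T_{t\varepsilon,\Omega}\,dt .$$
Hence the variations of $\cT^\phi_\Omega$ are pointwise at most $\|\phi'\|_1$ times those of $\cT_\Omega$. Only the jumps of $\cT^\phi_\Omega g$ remain to be estimated. Put $\mu=\lambda/(2\|\phi'\|_1)$. Suppose that $\cT^\phi_\Omega g(x)$ jumps by more than $\lambda$ across each of $n$ non-overlapping intervals $[\varepsilon_i,\varepsilon_i']$, and let $\Delta_i(t)=|T_{t\varepsilon_i',\Omega}g(x)-T_{t\varepsilon_i,\Omega}g(x)|$. Sorting the $\Delta_i(t)$ that exceed $\mu$ by dyadic size, we get
$$\frac{n\lambda}2\le\int_{1/2}^1|\phi'(t)|\sum_{i:\,\Delta_i(t)>\mu}\Delta_i(t)\,dt\le\frac\lambda2\sum_{k\ge0}2^{k+1}N_{2^k\mu}(\cT_\Omega g)(x).$$
By Theorem B,
$$\lambda^2\int N_\lambda(\cT^\phi_\Omega g)\,w\lesssim_{\Omega,w}\lambda^2\sum_{k\ge0}2^k(2^k\mu)^{-2}\|g\|^2_{L^2(w)}\lesssim_\phi\|g\|^2_{L^2(w)} .$$
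The proof now ends as for $\cT_\Omega$. \qed

\begin{thebibliography}{99}

\bibitem{BM} A. Bhojak and P. Mohanty, \emph{Weak type bounds for rough maximal singular integrals near $L^1$}, J. Funct. Anal. 284 (2023); arXiv:2110.00832.

\bibitem{BS} A. Bhojak and S. Shrivastava, \emph{Endpoint variation and jump inequalities for rough singular integrals}, arXiv:2602.21888.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. 78 (1956), 289--309.

\bibitem{CJRW} J. T. Campbell, R. L. Jones, K. Reinhold and M. Wierdl, \emph{Oscillation and variation for singular integrals in higher dimensions}, Trans. Amer. Math. Soc. 355 (2003), 2115--2137.

\bibitem{CLW} T. Chen, F. Liu and Z. Wang, \emph{Weighted endpoint variational and jump inequalities for rough singular integrals}, arXiv:2609.12361.

\bibitem{CDHL} Y. Chen, Y. Ding, G. Hong and H. Liu, \emph{Weighted jump and variational inequalities for rough operators}, J. Funct. Anal. 274 (2018), 2446--2475; arXiv:1709.03123.

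\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators, II}, Invent. Math. 93 (1988), 225--237.

\bibitem{DHL} F. Di Plinio, T. P. Hyt\"onen and K. Li, \emph{Sparse bounds for maximal rough singular integrals via the Fourier transform}, Ann. Inst. Fourier 70 (2020), 1871--1902; arXiv:1706.09064.

\bibitem{FS} D. Fan and S. Sato, \emph{Weighted weak type $(1,1)$ estimates for singular integrals and Littlewood--Paley functions}, Studia Math. 163 (2004), 119--136.

\bibitem{Ho} S. Hofmann, \emph{Weak $(1,1)$ boundedness of singular integrals with nonsmooth kernel}, Proc. Amer. Math. Soc. 103 (1988), 260--264.

\bibitem{Hon} P. Honz\'{\i}k, \emph{An endpoint estimate for rough maximal singular integrals}, Int. Math. Res. Not. (2020), 6120--6134.

\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. 263 (2012), 3883--3899.

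\bibitem{KL} B. Krause and M. T. Lacey, \emph{Sparse bounds for maximally truncated oscillatory singular integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 415--435.

\bibitem{Lai} X. Lai, \emph{Weak $(1,1)$ estimate for maximal truncated rough singular integral operator}, arXiv:2508.17737.

\bibitem{LOP} A. K. Lerner, S. Ombrosi and C. P\'erez, \emph{$A_1$ bounds for Calder\'on--Zygmund operators related to a problem of Muckenhoupt and Wheeden}, Math. Res. Lett. 16 (2009), 149--156.

\bibitem{LPRR} K. Li, C. P\'erez, I. P. Rivera-R\'{\i}os and L. Roncal, \emph{Weighted norm inequalities for rough singular integral operators}, J. Geom. Anal. 29 (2019), 2526--2564.

\bibitem{MTX} T. Ma, J. L. Torrea and Q. Xu, \emph{Weighted variation inequalities for differential operators and singular integrals in higher dimensions}, Sci. China Math. 60 (2017), 1419--1442.

\bibitem{See} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. 9 (1996), 95--105.

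\bibitem{Var} A. M. Vargas, \emph{Weighted weak type $(1,1)$ bounds for rough operators}, J. London Math. Soc. (2) 54 (1996), 297--310.

\bibitem{Wu} Y. Wu, \emph{Sparse bounds for maximal rough singular integrals}, arXiv:2609.03751.

\end{thebibliography}

\end{document}
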